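\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\oZ}{\overline Z}
\newcommand{\IZ}{\mathcal I_Z}
\renewcommand{\phi}{\varphi}

\title{\large Intersection Theory on Linear Subvarieties of Toric Varieties
via Homotopy Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gross's theorem, which identifies the Chow cohomology ring
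of a tropical compactification $\oZ$ of a linear variety in a smooth toric variety
$X_\Sigma$ with the ring of Minkowski weights on $\Sigma$. The product of $\oZ$ with
a torus is obtained from a vector bundle on $X_\Sigma$ by removing hyperplane
subbundles, and their removal does not change the Chow groups. The proof needs no
induction over strata or matroids, and the fan is never refined or completed.
\end{abstract}

\section{Introduction}

In \cite{G15}, Gross extends the description of toric Chow cohomology by Minkowski
weights, due to Fulton and Sturmfels \cite{FS97}, to compactifications of linear
varieties. Fix an algebraically closed field $K$ of any characteristic and a torus $T$
over $K$. A subvariety $Z\subseteq T$ is \emph{linear} if it is defined by
affine-linear equations in some basis $t_1,\dots,t_n$ of the characters of $T$. Given a
fan $\Sigma$, write $\oZ$ for the closure of $Z$ in the toric variety $X=X_\Sigma$, and
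$V(\sigma)$ for the orbit closure belonging to $\sigma\in\Sigma$. Our aim is a simpler
proof of the following result.

\begin{thm}[{\cite[Thm.~1.1]{G15}}]
\label{thm:main}
Suppose that $Z\subseteq T$ is linear and that $\Sigma$ is a unimodular fan whose
support is $|\Trop(Z)|$. Then
\[
\IZ\colon A^*(\oZ)\to M^*(\Sigma),\qquad
\IZ(c)(\sigma)=\deg\bigl(c\cap[\oZ\cap V(\sigma)]\bigr),
\]
is an isomorphism of graded rings, where Minkowski weights are multiplied by the
tropical intersection product of $\Trop(Z)$.
\end{thm}

All coefficients are integers. That $M^*(\Sigma)$ is closed under the tropical product
is part of what we prove.

The proof in \cite{G15} first shows, by induction and initial ideals, that the strata of
$\oZ$ are linear. Injectivity of $\IZ$ then comes from Totaro's duality theorem for
linear schemes \cite{Tot14}. Surjectivity comes from a theorem lifting Minkowski weights
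to a completion of $\Sigma$, which relies on tropical cocycles \cite{F13} and on bivariant
Gysin maps. Later work offers a second route, through Poincar\'e duality for the ring
$A^*(X)$. For the fine subdivision of a matroid variety this duality is due to
Adiprasito, Huh, and Katz \cite{AHK18}, and it has shorter proofs
\cite{BES24,BHMPW22,L24}. Gross and Shokrieh \cite{GS21} carry it over to arbitrary
$\Sigma$ with the toric weak factorization theorem; see also \cite{ADH23,AP21}. These
results hold for non-realizable matroids as well, which our argument does not treat. To
reach Theorem~\ref{thm:main} from them, one still has to compare $A^*(X)$ with
$A^*(\oZ)$. Feichtner and Yuzvinsky \cite{FY04} did so for the wonderful models of
\cite{DP95} by matching presentations. Schock \cite{S21} did so for the larger class of
quasilinear varieties over $\mathbb C$, by induction over tropical modifications.

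We instead compare $X$ and $\oZ$ directly. For $G=\mathbb G_m^{n+1}$, the torus action
and the projection give two morphisms
\[
X\xleftarrow{\;\mu\;}\oZ\times G\xrightarrow{\;\pi\;}\oZ.
\]
Each of them exhibits $\oZ\times G$ as a vector bundle minus the zero sets of some linear
forms, so each induces an isomorphism of Chow groups. This gives the generators
\emph{and} the relations of $A_*(\oZ)$ in one step. Applied to $\oZ\times\oZ$, it also
decomposes the diagonal, and duality follows in a few lines.

The geometry of $\mu$ is not new. Building on work of Kapranov and Lafforgue, Tevelev
proves that the multiplication map is smooth by identifying its source with an open
subset of a projective bundle \cite[proofs of Thms.~1.5 and 1.7]{Tev07}. The underlying
vector bundle is the tautological subbundle studied in \cite{BEST23}. Deducing duality
from a decomposition of the diagonal is a standard device, see \cite{ES93}, and so is the
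divisor computation in Lemma~\ref{lem:divisor}, compare \cite[Sec.~4.1]{GS21}. What we
add, and have not seen elsewhere, is the observation that this bundle computes the Chow
groups of $\oZ$, together with the resulting proof of Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} lists the facts we quote and proves an elementary lemma on
vector bundles. Section~\ref{sec:main} constructs the bundle on $X$ from explicit
equations and then derives the theorem. No result of \cite{G15} is used.

\section{Preliminaries}
\label{sec:prelim}

Varieties are irreducible and reduced. From now on $Z$ and $\Sigma$ are as in
Theorem~\ref{thm:main}, $n=\dim T$, and $d=\dim Z$. We denote the character lattice of
$T$ by $M$ and its dual by $N$. Besides basic toric geometry and intersection theory
\cite{F98}, we use only the facts in the next three subsections.

\subsection{Tropicalization}
\label{subsec:trop}

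If $w\in|\Trop(Z)|$ and $f$ is a nonzero Laurent polynomial vanishing on $Z$, then by
definition of the tropicalization the minimum of $\langle m,w\rangle$ over the exponents
$m$ of $f$ is attained at least twice. As $Z$ is linear, $\Trop(Z)$ is a matroid variety.
It has pure dimension $d$ and all its weights are $1$ \cite[Ch.~4]{MS15}. In particular,
every maximal cone of $\Sigma$ has dimension $d$. The closure $\oZ$ is complete because
$|\Sigma|$ contains $|\Trop(Z)|$ \cite[Prop.~2.3]{Tev07}.

\subsection{Minkowski weights}
\label{subsec:weights}

Let $\Sigma^{(k)}$ be the set of cones of dimension $d-k$, and let $u_\rho$ be the
primitive generator of a ray $\rho$. We write $\sigma\succ\tau$ if $\tau$ is a facet of
$\sigma$. In that case $u_{\sigma,\tau}$ denotes the primitive generator of the ray of
$\sigma$ not contained in $\tau$. The group $M^k(\Sigma)$ of \emph{Minkowski weights}
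consists of the maps $\omega\colon\Sigma^{(k)}\to\ZZ$ such that
$\sum_{\sigma\succ\tau}\omega(\sigma)u_{\sigma,\tau}$ lies in the span of $\tau$ for all
$\tau\in\Sigma^{(k+1)}$.

The Chow groups of any toric variety, complete or not, are presented by the generators
$[V(\sigma)]$ and the relations
\begin{equation}
\label{eq:relations}
\sum_{\sigma\succ\tau}\langle m,u_{\sigma,\tau}\rangle[V(\sigma)]=0
\qquad(\tau\in\Sigma,\ m\in M\cap\tau^\perp),
\end{equation}
see \cite[Thm.~1]{FMSS95} or \cite[Prop.~2.1]{FS97}. Evaluation on the generators
therefore identifies
\begin{equation}
\label{eq:weights}
\Hom(A_{n-d+k}(X),\ZZ)=M^k(\Sigma).
\end{equation}

\subsection{Tropical intersection theory}
\label{subsec:tropint}

Call $\phi\colon|\Sigma|\to\mathbb R$ \emph{piecewise linear} if it agrees with an element
of $M$ on each cone of $\Sigma$. Its intersection with $\omega\in M^k(\Sigma)$ is the
weight $\phi\cdot\omega\in M^{k+1}(\Sigma)$ given by
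\begin{equation}
\label{eq:AR}
(\phi\cdot\omega)(\tau)=\sum_{\sigma\succ\tau}(\phi-m)(u_{\sigma,\tau})\,\omega(\sigma),
\end{equation}
where $m\in M$ agrees with $\phi$ on $\tau$ \cite[Def.~3.4]{AR10}.

Minkowski weights form a subgroup of the group $Z^*(\Trop(Z))$ of tropical fan cycles in
$\Trop(Z)$. The intersection product of \cite{FR13,Sh13} makes the latter a ring, in which
\begin{equation}
\label{eq:FR}
(\phi_1\cdots\phi_k\cdot\Trop(Z))\cdot C=\phi_1\cdots\phi_k\cdot C
\end{equation}
for every cycle $C$ and all piecewise linear $\phi_1,\dots,\phi_k$, $k\geq0$
\cite[Thm.~4.5 (4), (6)]{FR13}. The cited theorem concerns matroid varieties before
division by the line $\mathbb R(1,\dots,1)$. It passes to the quotient because the product
there is defined by taking preimages \cite[Sec.~5]{FR13}, an operation which commutes with
\eqref{eq:AR}.

\subsection{Families of hyperplane complements}

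\begin{defn}
Let $E$ be a vector bundle on a variety $W$, and let $\ell_0,\dots,\ell_s$ be regular
functions on $E$, each of which restricts to a nonzero linear form on every fiber. Put
$E^\circ=\{\ell_0\cdots\ell_s\neq0\}$. A morphism $Y\to W$ is an \emph{arrangement family}
if $Y$ is isomorphic over $W$ to some such $E^\circ$.
\end{defn}

The projection $W\times\mathbb G_m^{n+1}\to W$ is an example, and a product
$Y\times Y'\to W\times W'$ of arrangement families is again one. The scheme-theoretic
preimage of a subvariety $V\subseteq W$ is a nonempty open subset of $E|_V$. It is thus a
variety of the same codimension as $V$, and it is smooth if $V$ is.

\begin{lem}
\label{lem:homotopy}
If $p\colon Y\to W$ is an arrangement family, then the flat pull-back
$p^*\colon A_*(W)\to A_*(Y)$ is an isomorphism.
\end{lem}

\begin{proof}
Each $E_j=\{\ell_j=0\}$ is a subbundle of $E$, and excision \cite[Prop.~1.8]{F98} gives an
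exact sequence
\[
\bigoplus_j A_*(E_j)\to A_*(E)\to A_*(E^\circ)\to0.
\]
Pull-back to a vector bundle is bijective on Chow groups \cite[Thm.~3.3 (a)]{F98}. Hence
$A_*(W)\cong A_*(E)$, and $A_*(E_j)$ is generated by the classes $[E_j|_V]$ for
subvarieties $V\subseteq W$. But $[E_j|_V]$ is the divisor of the function $\ell_j$ on the
variety $E|_V$, so the first map in the sequence is zero.
\end{proof}

\section{Closures of Linear Subvarieties}
\label{sec:main}

We work in homogeneous coordinates. A point of $T$ is written as $t=(t_0,\dots,t_n)$ with
$t_0=1$, and a point of $N_{\mathbb R}$ as $w=(w_0,\dots,w_n)$ with $w_0=0$. Then
$Z=\{t\in T\mid t\in L\}$ for a linear subspace $L\subseteq\mathbb A^{n+1}$ of dimension
$d+1$. Let $y_0,\dots,y_n$ be the coordinates of $\mathbb A^{n+1}$, let
$G=\mathbb G_m^{n+1}\subseteq\mathbb A^{n+1}$, and define $q\colon G\to T$ by
$q(y)=y/y_0$, so that $q^{-1}(Z)=L\cap G$. The two morphisms of the introduction are
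\[
\mu\colon\oZ\times G\to X,\;\;(z,y)\mapsto q(y)^{-1}z,
\qquad
\pi\colon\oZ\times G\to\oZ,\;\;(z,y)\mapsto z.
\]

\subsection{The vector bundle on $X$}

A \emph{basis} is a set $B\subseteq\{0,\dots,n\}$ such that the $y_b$ with $b\in B$
restrict to a basis of the dual space of $L$. Given a basis, $L$ is defined by equations
\[
y_j=\sum_{b\in B_j}a_{jb}\,y_b\qquad(j\notin B),
\]
where $B_j\subseteq B$ and all $a_{jb}$ are nonzero. We first adapt the basis to a maximal
cone. In the language of \cite{R13}, we show that the cone lies in a local tropical linear
space.

\begin{lem}
\label{lem:basis}
For every maximal cone $\sigma\in\Sigma$ there is a basis $B$ with the following property
for all $j\notin B$: on $\sigma$ we have $w_j\leq w_b$ for every $b\in B_j$, and
$w_j=w_{b(j)}$ for some fixed $b(j)\in B_j$.
\end{lem}

\begin{proof}
Pick $v\in\sigma$ such that $v_i=v_j$ only if $w_i=w_j$ on all of $\sigma$. Let $B$ be a
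basis maximizing $\sum_{b\in B}v_b$, and let $j\notin B$. Since
$t_j-\sum_{b\in B_j}a_{jb}t_b$ vanishes on $Z$,
\begin{equation}
\label{eq:twice}
\min\{w_i\mid i\in B_j\cup\{j\}\}\text{ is attained at least twice, for every }w\in\sigma.
\end{equation}
Replacing any $b\in B_j$ by $j$ gives another basis, so $v_j\leq v_b$. By \eqref{eq:twice}
there is $b(j)\in B_j$ with $v_j=v_{b(j)}$. Hence $w_j=w_{b(j)}$ on $\sigma$.

It follows that on $\sigma$ each of $w_0,\dots,w_n$ equals one of the $d+1$ functions
$w_b$, $b\in B$. These functions therefore include $w_0=0$ and span a space of dimension
$\dim\sigma=d$. So they are pairwise distinct, and they take pairwise distinct values on a
dense subset of $\sigma$. At a point of this subset, \eqref{eq:twice} forces $w_j$ to
attain the minimum. By continuity, $w_j\leq w_b$ on all of $\sigma$ for $b\in B_j$.
\end{proof}

\begin{prop}
\label{prop:bundle}
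The morphism $\mu\colon\oZ\times G\to X$ is an arrangement family.
\end{prop}

\begin{proof}
Let $S$ be the closure in $X\times\mathbb A^{n+1}$ of
\[
S_T=\{(t,y)\in T\times\mathbb A^{n+1}\mid(t_0y_0,\dots,t_ny_n)\in L\}.
\]
Take a maximal cone $\sigma$ and a basis $B$ as in Lemma~\ref{lem:basis}. Then $S_T$ is
defined by
\[
y_j=\sum_{b\in B_j}a_{jb}\,\frac{t_b}{t_j}\,y_b\qquad(j\notin B).
\]
By the lemma, all coefficients are regular on the affine chart $U_\sigma\subseteq X$, and
each equation has a coefficient $a_{jb(j)}t_{b(j)}/t_j$ which is a unit there. Over
$U_\sigma$ the equations thus define a trivial vector bundle with fiber coordinates
$(y_b)_{b\in B}$, and none of $y_0,\dots,y_n$ vanishes identically on any fiber. This
bundle is closed in $U_\sigma\times\mathbb A^{n+1}$ and contains $S_T$ as a dense subset,
so it equals $S|_{U_\sigma}$. Hence $S$ is a subbundle of $X\times\mathbb A^{n+1}$, and
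$S^\circ=S\cap(X\times G)\to X$ is an arrangement family.

The automorphism $(x,y)\mapsto(q(y)^{-1}x,y)$ of $X\times G$ maps $Z\times G$ onto
$S_T\cap(T\times G)$. Taking closures in $X\times G$, we find that it maps $\oZ\times G$
isomorphically onto $S^\circ$. Its first component is $\mu$.
\end{proof}

\begin{rem}
For the line $Z=\{1+t_1+t_2=0\}$, the variety $X$ is $\mathbb P^2$ minus the three
coordinate points, and $S=\{x_0y_0+x_1y_1+x_2y_2=0\}$. This bundle extends to
$\mathbb P^2$, but the three missing points are exactly those over which some $y_j$
vanishes on the whole fiber.
\end{rem}

Let $\oZ_\sigma$ denote the scheme-theoretic intersection $\oZ\cap V(\sigma)$.

\begin{cor}
\label{cor:chow}
\leavevmode
\begin{enumerate}
\item[(a)] Each $\oZ_\sigma$ is a smooth variety of dimension $d-\dim\sigma$. In
particular, $\oZ$ is smooth.
\item[(b)] There are isomorphisms $A_{n-d+k}(X)\to A_k(\oZ)$ sending $[V(\sigma)]$ to
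$[\oZ_\sigma]$.
\item[(c)] The classes $[\oZ_\sigma]\times[\oZ_\tau]$ generate $A_*(\oZ\times\oZ)$.
\end{enumerate}
\end{cor}

\begin{proof}
As $V(\sigma)$ is $T$-invariant, we have the equality of schemes
\[
\mu^{-1}(V(\sigma))=\oZ_\sigma\times G=\pi^{-1}(\oZ_\sigma).
\]
Since $V(\sigma)$ is smooth, Proposition~\ref{prop:bundle} shows that this is a smooth
variety of codimension $\dim\sigma$ in $\oZ\times G$, which gives (a). By
Lemma~\ref{lem:homotopy} both $\mu^*$ and $\pi^*$ are bijective, and $(\pi^*)^{-1}\mu^*$
is the map in (b). In the same way, $\mu\times\mu$ and $\pi\times\pi$ give an isomorphism
$A_*(X\times X)\to A_*(\oZ\times\oZ)$. It sends the classes $[V(\sigma)\times V(\tau)]$,
which generate the Chow groups of the toric variety $X\times X$, to those in (c).
\end{proof}

\subsection{Duality and products on $\oZ$}

Because $\oZ$ is smooth, $c\mapsto c\cap[\oZ]$ identifies $A^k(\oZ)$ with $A_{d-k}(\oZ)$,
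and cup and cap products become the usual intersection product \cite[Cor.~17.4]{F98}. We
set $\deg=0$ on classes of positive dimension.

\begin{lem}
\label{lem:duality}
The map $A^k(\oZ)\to\Hom(A_k(\oZ),\ZZ)$, $c\mapsto(\alpha\mapsto\deg(c\cdot\alpha))$, is
bijective.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:chow} (c), the class of the diagonal can be written as
$[\Delta]=\sum_i\alpha_i\times\beta_i$, with $\alpha_i$ and $\beta_i$ homogeneous of
complementary dimensions. For every class $c$ on $\oZ$ the projection formula gives
\begin{equation}
\label{eq:diagonal}
c=(\pr_2)_*(\pr_1^*c\cdot[\Delta])=\sum_i\deg(c\cdot\alpha_i)\,\beta_i.
\end{equation}
This proves injectivity. Given a homomorphism $f\colon A_k(\oZ)\to\ZZ$, extend it by zero
to the other dimensions and put $c=\sum_if(\beta_i)\alpha_i\in A^k(\oZ)$. Then
\eqref{eq:diagonal}, applied to $\alpha\in A_k(\oZ)$, yields
$f(\alpha)=\sum_i\deg(\alpha\cdot\alpha_i)f(\beta_i)=\deg(c\cdot\alpha)$.
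\end{proof}

Combining Lemma~\ref{lem:duality}, Corollary~\ref{cor:chow} (b), and \eqref{eq:weights},
we obtain group isomorphisms
\begin{equation}
\label{eq:chain}
A^k(\oZ)\cong\Hom(A_k(\oZ),\ZZ)\cong\Hom(A_{n-d+k}(X),\ZZ)=M^k(\Sigma).
\end{equation}
Their composite sends $c$ to $\sigma\mapsto\deg(c\cdot[\oZ_\sigma])$, so it is $\IZ$.

It remains to compare the products. Let $\iota\colon\oZ\to X$ be the inclusion. For a ray
$\rho$ put $D_\rho=\iota^*[V(\rho)]\in A^1(\oZ)$, and for a piecewise linear function
$\phi$ put $D_\phi=\sum_\rho\phi(u_\rho)D_\rho$. Note that $D_m=0$ for $m\in M$ by
\eqref{eq:relations}, and that each $D_\rho$ is of the form $D_\phi$ because $\Sigma$ is
unimodular.

\begin{lem}
\label{lem:divisor}
The classes $D_\rho$ generate the ring $A^*(\oZ)$. Moreover,
$\IZ(D_\phi\cdot c)=\phi\cdot\IZ(c)$ for all piecewise linear $\phi$ and all
$c\in A^*(\oZ)$.
\end{lem}

\begin{proof}
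Let $\rho$ be a ray not contained in $\tau\in\Sigma$. As $X$ is smooth, the scheme
$V(\rho)\cap V(\tau)$ is $V(\tau+\rho)$ if $\tau+\rho\in\Sigma$, and is empty otherwise.
On $\oZ_\tau$, the Cartier divisor $V(\rho)$ therefore cuts out $\oZ_{\tau+\rho}$ or the
empty set. By Corollary~\ref{cor:chow} (a) this means
\begin{equation}
\label{eq:transverse}
D_\rho\cdot[\oZ_\tau]=
\begin{cases}
[\oZ_{\tau+\rho}]&\text{if }\tau+\rho\in\Sigma,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Hence $[\oZ_\sigma]=\prod_{\rho\subseteq\sigma}D_\rho$, and the first claim follows from
Corollary~\ref{cor:chow} (b).

Now let $c\in A^k(\oZ)$ and $\tau\in\Sigma^{(k+1)}$, and choose $m\in M$ agreeing with
$\phi$ on $\tau$. No ray of $\tau$ occurs in $D_{\phi-m}$, so \eqref{eq:transverse} gives
\[
D_\phi\cdot[\oZ_\tau]=D_{\phi-m}\cdot[\oZ_\tau]
=\sum_{\sigma\succ\tau}(\phi-m)(u_{\sigma,\tau})\,[\oZ_\sigma].
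\]
Multiply by $c$ and take degrees. The left side becomes $\IZ(D_\phi\cdot c)(\tau)$, and by
\eqref{eq:AR} the right side becomes $(\phi\cdot\IZ(c))(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:chain}, $\IZ$ is an isomorphism of graded groups. For a maximal cone $\sigma$
the scheme $\oZ_\sigma$ is a reduced point by Corollary~\ref{cor:chow} (a), so
$\IZ(1)=\Trop(Z)$. Let $a=D_{\phi_1}\cdots D_{\phi_k}$. Lemma~\ref{lem:divisor} shows that
$\IZ(a)=\phi_1\cdots\phi_k\cdot\Trop(Z)$. Together with \eqref{eq:FR} it also shows that
\[
\IZ(a\cdot c)=\phi_1\cdots\phi_k\cdot\IZ(c)=\IZ(a)\cdot\IZ(c)
\]
in $Z^*(\Trop(Z))$ for all $c\in A^*(\oZ)$. The products $a$ generate $A^*(\oZ)$ as a
group, so $\IZ$ is a ring homomorphism to $Z^*(\Trop(Z))$. Its image $M^*(\Sigma)$ is
therefore a subring, and $\IZ$ is a ring isomorphism onto it.
\end{proof}

The proof also recovers the comparison of Chow rings from \cite{FY04,S21} in our setting,
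and with it the integral form of the presentation of $A_*(\oZ)$ that \cite{G15} gives over
$\mathbb Q$.

\begin{cor}
The pull-back $\iota^*\colon A^*(X)\to A^*(\oZ)$ is a ring isomorphism. The group
$A_*(\oZ)$ is free, and it is presented by the generators $[\oZ_\sigma]$ and the relations
\eqref{eq:relations} with $[\oZ_\sigma]$ in place of $[V(\sigma)]$.
\end{cor}

\begin{proof}
We have $\iota^*[V(\sigma)]=\prod_{\rho\subseteq\sigma}D_\rho=[\oZ_\sigma]$, so $\iota^*$
is the isomorphism of Corollary~\ref{cor:chow} (b). This also gives the presentation.
Freeness follows from \eqref{eq:chain}, as $M^k(\Sigma)$ is a subgroup of
$\ZZ^{\Sigma^{(k)}}$.
\end{proof}

\end{document}
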